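\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem 1A}
\newtheorem*{theoremB}{Theorem 1B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{A Short Proof that Snowballs are Quasiballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meyer's theorem that every snowball is mapped to the unit ball by a quasiconformal map of $\R^3$. Each of the six faces of a snowball is flattened separately, by a map supported in the double pyramid of that face.
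\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasiconformal Maps}
The plane has many conformal maps, but in space Liouville's theorem leaves only the M\"obius transformations. Quasiconformal maps are the flexible substitute. A homeomorphism $f$ between open subsets of $\R^m$, $m\geq 2$, is \emph{$K$-quasiconformal} if $f\in W^{1,m}_{\mathrm{loc}}$ and $\|Df\|^m\leq K|\det Df|$ almost everywhere. Up to a change of the constant, this is equivalent to the metric definition used in \cite{Me10}; see \cite[\S34]{Va71}. Bi-Lipschitz maps are quasiconformal, as are inverses and compositions of quasiconformal maps, all with control of the constants.

We allow conformal and quasiconformal maps to reverse orientation. A homeomorphism between compact sets is called conformal or $K$-quasiconformal if it is so in the interior.

\subsection{Quasicircles and Quasispheres}
The images of a circle under quasiconformal maps of the plane were characterized by Ahlfors \cite{Ah63}; the von Koch snowflake is one of them. Their analogs in $\R^3$, the \emph{quasispheres} and the \emph{quasiballs} they bound, are harder to recognize. Fractal examples are due to Bishop \cite{Bi99}, David and Toro \cite{DT99}, and Meyer \cite{Me10}, whose \emph{snowballs} are our subject. Vellis and Wu \cite{VW16} later showed that the double cone over a quasidisk is a quasiball.

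Quasisymmetric parametrizations of such surfaces are studied in \cite{Me02}, \cite{BK02} and \cite{BM17}; see also the survey \cite{Nt25}. These results give no map of the surrounding space. A general characterization of quasispheres is announced without proof in \cite{Ha05}, and we do not use it. The only proof of Theorem \ref{thm:1} that we know of is the original one.

\subsection{Results and Outline}
A snowball $\BC$ is bounded by a \emph{snowsphere} $\SC$. This is obtained from the surface of the unit cube by replacing, again and again, every square by a scaled copy of a symmetric polyhedral disk. Each step divides the side length of the squares by an integer between $2$ and $N_{\max}$. The precise definition is recalled in Section \ref{sec:snow}.

\begin{theorem}[Meyer \cite{Me10}]\label{thm:1}
Let $\BC$ be a snowball. Then $f(\BC)$ is the closed unit ball $\B$ for some quasiconformal homeomorphism $f\colon\R^3\to\R^3$.
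\end{theorem}

Meyer first constructs a quasisymmetry from $\SC$ to the sphere $\SB=\partial\B$. He then cuts the complements of $\SC$ and $\SB$ into matching Whitney pieces, maps these compatibly, and estimates the distortion at points of $\SC$. We avoid these steps by working only with the polyhedral surface $\TC_n$ that arises from one face $I=[0,1]^2$ of the cube after $n$ replacements. The proof has a planar part and a spatial part. In both, the constants depend only on $N_{\max}$.

\begin{theoremA}
For each $n$ there is a homeomorphism $f_n\colon\TC_n\to I$ with the following property. Let $Q$ be one of the squares of $\TC_j$, $j\leq n$, and let $Q'\subset I$ be the region bounded by $f_n(\partial Q)$. Then $f_n|\partial Q$ extends to a homeomorphism $g_Q\colon Q\to Q'$ that is $L$-bi-Lipschitz in the quasihyperbolic metrics.
\end{theoremA}

This is proved in Section \ref{sec:unif}, by Koebe's theorem along a line.

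\begin{theoremB}
For each $n$ there is a $K$-quasiconformal homeomorphism of $\R^3$ that maps $\TC_n$ onto $I$ and is the identity outside the double pyramid of $I$.
\end{theoremB}

Each $g_Q$ extends by a formula to a map from the double pyramid of $Q$ to the double cone over $Q'$ (Section \ref{sec:ext}). We want to interpolate between the extension for $Q$ and those for the squares that replace $Q$. For the squares along $\partial Q$ there is no room to do so, since their pyramids reach the boundary of the pyramid of $Q$. But these squares lie in the plane of $Q$. So we keep replacing them, and get a flat square carrying disjoint bumps, all of which can be flattened at once (Section \ref{sec:dec}). The interpolating maps are glued rather than composed, so their distortion does not accumulate. Theorem \ref{thm:1} then follows by compactness (Section \ref{sec:main}).

\begin{remarks}
The double pyramids, the conformal tiles made from uniformized symmetric generators, and the use of the Koebe and Sch\"onflies theorems come from Meyer \cite{Me02,Me10}. The extension to cones in Lemma \ref{lem:cone} (for conformal maps) and the opening of a slit to a cone in Lemma \ref{lem:thick} are adapted from Vellis and Wu \cite[Section 4]{VW16}, who treat a single cone. Gluing maps on nested cells and passing to a limit is a standard device; see \cite{GV73}. Our contribution is the decomposition in Section \ref{sec:dec} and the interpolation that lets the cones be nested.

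No result of \cite{Me10} or \cite{VW16} is assumed. We do use the two classical extension theorems (C) and (D) below, which concern the round disk and the round ball. Our map is therefore less explicit than Meyer's.
\end{remarks}

\subsection{Notation}
A constant is \emph{uniform} if it depends only on $N_{\max}$. We write $a\asymp b$ if $a/b$ lies between two positive uniform constants. We identify $\mathbb{C}=\R^2$ with $\R^2\times\{0\}$.

A \emph{region} $T$ is a closed Jordan region in some plane of $\R^3$. Its boundary and interior in that plane are $\partial T$ and $T^\circ$, and $d_T(z)=\dist(z,\partial T)$. The \emph{quasihyperbolic metric} on $T^\circ$ has length element $|dz|/d_T(z)$. A homeomorphism between regions is \emph{$L$-tame} if it is $L$-bi-Lipschitz in these metrics. It is then quasiconformal, with a constant depending only on $L$.

Choose a unit normal $\nu$ of $T$. For $0\leq a\leq 1$ put
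\[
[z,s]_T=z+s\,d_T(z)\,\nu,\qquad
\PC_a(T)=\{[z,s]_T: z\in T,\ |s|\leq a\}.
\]
We call $\PC(T)=\PC_1(T)$ the \emph{cone} over $T$. For a square this is Meyer's double pyramid. The boundary of $\PC_a(T)$ consists of two Lipschitz graphs, so it has finite area. Clearly
\begin{equation}\label{eq:mono}
T_1\subset T_2\quad\Longrightarrow\quad \PC_a(T_1)\subset\PC_a(T_2).
\end{equation}

Two regions are \emph{separated} if their cones have disjoint interiors. This holds for coplanar regions with disjoint interiors. It also holds for distinct squares of a grid $\delta\Z^3$, since a cube splits into the six pyramids over its faces. A cone is the closure of its interior, and $\PC_a(T)\setminus\partial T\subset\inte\PC(T)$ for $a<1$. Hence separated regions satisfy
\begin{equation}\label{eq:sep}
\PC(T_1)\cap\inte\PC(T_2)=\emptyset,\qquad
\PC_a(T_1)\cap\PC_a(T_2)=\partial T_1\cap\partial T_2\quad(0\leq a<1).
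\end{equation}

\subsection{Classical Theorems}
Besides the uniformization theorem and the reflection principle we use the following.

\smallskip\noindent
(A) \emph{Removability and compactness} \cite[Theorem 35.1, \S\S19--21, \S37]{Va71}. A homeomorphism between open subsets of $\R^m$ that is $K$-quasiconformal off a relatively closed set of finite $(m-1)$-dimensional measure is $K$-quasiconformal, with the same $K$. A sequence of $K$-quasiconformal homeomorphisms of $\R^3$, all equal to the identity outside a fixed ball, has a subsequence converging uniformly to a quasiconformal homeomorphism.

\smallskip\noindent
(B) \emph{Koebe distortion} \cite[\S1.3]{Po92}. A conformal map between regions is $4$-tame. If $\varphi$ is univalent in the disk with center $x$ and radius $r$, then $|\varphi''(x)/\varphi'(x)|\leq 4/r$.

\smallskip\noindent
(C) \emph{Beurling--Ahlfors extension} \cite{BA56}, \cite[Chapter IV]{Ah66}. Let $\beta$ be an increasing homeomorphism of $\R$ with $\beta(0)=0$, $\beta(x+1)=\beta(x)+1$, and
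\begin{equation}\label{eq:qs}
\frac1M\leq\frac{\beta(x+t)-\beta(x)}{\beta(x)-\beta(x-t)}\leq M
\qquad(x\in\R,\ t>0).
\end{equation}
Then the induced quasisymmetric map of the circle $\R/4\Z$ extends to a homeomorphism of the closed disk that is bi-Lipschitz in the hyperbolic metric, with a constant depending only on $M$. (The usual statement for the half-plane transfers to the disk by a M\"obius map.) Identify $\R/4\Z$ with $\partial I$ by arc length from a corner, and extend this identification radially to a bi-Lipschitz map from the disk to $I$. It follows that the map induced by $\beta$ on $\partial I$ has an $L(M)$-tame extension $I\to I$.

\smallskip\noindent
(D) \emph{Ahlfors extension} \cite{Ah64}; see also \cite{TV82}. A $K$-quasiconformal homeomorphism of $\SB$ extends to a $K_1$-quasiconformal homeomorphism of $\B$, where $K_1$ depends only on $K$.

\smallskip\noindent
(E) \emph{PL Sch\"onflies theorem} \cite[Theorem 17.12]{Mo77}. A polyhedral $2$-sphere in $\R^3$ bounds a piecewise linear (PL) ball. By coning, a PL homeomorphism between two such spheres extends to one between the balls.

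\section{Snowballs and Snowspheres}\label{sec:snow}

\subsection{Generators}
Let $N\geq 2$ be an integer and $\delta=1/N$. An \emph{$N$-generator} is a union $G$ of squares of the grid $\delta\Z^3$ such that
\begin{enumerate}
\item[(i)] $G$ is a topological disk with boundary $\partial I$;
\item[(ii)] $G\setminus\partial I\subset\inte\PC(I)$;
\item[(iii)] $G$ is invariant under the eight symmetries of $I$, acting trivially on the third coordinate.
\end{enumerate}
Meyer also excludes one configuration of six squares at a vertex; we do not need to. For each $N$ the number of generators is finite. A square of $G$ is a \emph{rim square} if it meets $\partial I$, and an \emph{inner square} otherwise.

\begin{lemma}\label{lem:gen}
The rim squares of $G$ are exactly the grid squares in $I$ that meet $\partial I$. Every inner square $Q$ satisfies
\begin{equation}\label{eq:inner}
\PC(Q)\subset\{(z,t): z\in I,\ |t|\leq d_I(z)-\delta\}\subset\PC_{1-2\delta}(I).
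\end{equation}
\end{lemma}

\begin{proof}
A rim square has a vertex on $\partial I$. A vertical edge at that vertex would leave $\PC(I)$, so the square is horizontal and lies in $I$. Conversely, each grid edge in $\partial I$ belongs to a square of $G$, which must then be the one grid square in $I$ containing that edge.

Let $\ell$ range over the eight functions $x_i\pm x_3$ and $1-x_i\pm x_3$, $i=1,2$. The inequalities $\ell\geq0$ define $\PC(I)$, and the inequalities $\ell\geq\delta$ define the middle set in \eqref{eq:inner}. At the vertices of an inner square $Q$, each $\ell$ is a multiple of $\delta$, and is positive by (ii). So $\ell\geq\delta$ on $Q$. A tip $p$ of $\PC(Q)$ is the center of a grid cube with face $Q$. Only two vertices of this cube satisfy $\ell>\ell(p)$, so $\ell(p)\geq\min_Q\ell\geq\delta$. Convexity gives the first inclusion. The second holds because $d_I\leq1/2$.
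\end{proof}

Put $I^*=[\delta,1-\delta]^2$ and $V=\{(z,t)\in\PC_{1-\delta}(I):z\in I^*\}$.

\begin{lemma}\label{lem:flat}
There is a PL homeomorphism $H_G$ of $\R^3$ that maps $G$ onto $I$ and is the identity outside $\inte V$.
\end{lemma}

\begin{proof}
If $N=2$, then $G=I$ by Lemma \ref{lem:gen}, and we take the identity. Let $N\geq3$. The rim squares form an annulus in the disk $G$, bounded by $\partial I$ and $\partial I^*$. So the inner squares form a disk $G^*$ with boundary $\partial I^*$. This curve cuts the boundary of the convex polyhedron $V$ into two disks, and $G^*\setminus\partial I^*\subset\inte V$ by \eqref{eq:inner}. By (E), $G^*$ cuts $V$ into two PL balls, and so does $I^*$. Choose a PL homeomorphism $G^*\to I^*$ that is the identity on $\partial I^*$. Extend it by the identity outside $\inte V$, and then over the two balls by (E).
\end{proof}

We fix one such map for each generator. The maps $H_G$ with $N\leq N_{\max}$ are finite in number, hence uniformly bi-Lipschitz.

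\subsection{Approximations of the Snowsphere}
For each $j\geq 1$ let $G_j$ be an $N_j$-generator, where $N_{\max}=\sup_jN_j<\infty$. Put $\delta_0=1$ and $\delta_j=1/(N_1\cdots N_j)$. The \emph{$0$-squares} are the faces of $[0,1]^3$. For each $(j-1)$-square $R$ choose a similarity of $\R^3$ taking $I$ to $R$, and let $G(R)$ be the image of $G_j$. The copy $G(R)$ may thus point to either side of $R$. Its squares are the \emph{$j$-squares} called the (rim or inner) \emph{children} of $R$. They belong to the grid $\delta_j\Z^3$, and we say that they have \emph{generation} $j$.

Let $\SC_j$ be the union of the $j$-squares. The \emph{snowsphere} $\SC$ is the Hausdorff limit of the $\SC_j$. The \emph{snowball} $\BC$ is the closure of the union of the bounded components of $\R^3\setminus\SC$.

By Lemma \ref{lem:gen} and \eqref{eq:mono}, the cone over a child lies in the cone over its parent. Distinct squares of one generation are separated. Therefore \emph{two distinct squares are separated unless one descends from the other}. Note also that each edge of a square is a union of edges of its children.

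Until the proof of Theorem \ref{thm:1} we consider only $I$ and its descendants. The union of the $j$-squares among them is $\TC_j$.

\section{Uniformizing a Face}\label{sec:unif}

\subsection{Tiles}
We begin with Meyer's construction of the tiles.

\begin{lemma}\label{lem:unif}
For each generator $G$ there is a homeomorphism $u_G\colon G\to I$ that fixes the corners of $I$, is conformal on each square of $G$, and commutes with the symmetries of $I$.
\end{lemma}

\begin{proof}
Give $G$ the usual conformal structure of a polyhedral surface: unfold across edges, and use the chart $z^{2\pi/\theta}$ at an interior vertex of total angle $\theta$. Attaching $\widehat{\mathbb{C}}\setminus I$ gives a compact Riemann surface of genus zero. By uniformization, $G$ is conformally a Jordan region. So it maps conformally onto a rectangle, with the corners of $I$ going to the corners. Each symmetry of $G$ becomes a conformal self-map of the rectangle permuting its corners, hence an isometry. One of these permutes the corners cyclically, so the rectangle is a square. Normalize it to be $I$, with the corners fixed. As an isometry of $I$ is determined by its action on the corners, the map commutes with the symmetries.
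\end{proof}

Parametrize any side of $I$ by $[0,1]$, starting from either end. By Lemma \ref{lem:unif}, $u_G$ acts in all eight cases by the same homeomorphism of $[0,1]$. For distinct $(k-1)$-squares $R_1,R_2$, condition (ii) and \eqref{eq:sep} show that $G(R_1)\cap G(R_2)=R_1\cap R_2$, which is empty, a vertex, or an edge. So the copies $G(R)\to R$ of $u_{G_k}$ fit together to a homeomorphism
\[
u_k\colon\TC_k\to\TC_{k-1}.
\]
It fixes the vertices of all squares of generation less than $k$. Put
\[
f_0=\id,\qquad f_k=u_1\circ\dots\circ u_k\colon\TC_k\to I.
\]
The \emph{tile} of a $j$-square $Q$ is the region $Q'=f_j(Q)$. The map $f_j\colon Q\to Q'$ is conformal, because each $u_k$ maps each $k$-square conformally into its parent. The tiles of the children of $Q$ have disjoint interiors, and their union is $Q'$.

\begin{lemma}\label{lem:room}
There is a uniform constant $\lambda$, with $1-1/N_{\max}\leq\lambda<1$, such that every inner child $Q$ of a square $R$ satisfies
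\[
\PC(Q)\subset\PC_\lambda(R)\quad\text{and}\quad\PC(Q')\subset\PC_\lambda(R').
\]
\end{lemma}

\begin{proof}
The first inclusion follows from \eqref{eq:inner}. Let $Q$ have generation $j$. The set $u_j(Q)$ is a compact subset of $R^\circ$, and up to similarity the pair $(R,u_j(Q))$ comes from a finite list depending only on $N_{\max}$. So $u_j(Q)$ has uniformly bounded quasihyperbolic diameter in $R$. By (B), applied to $f_{j-1}|R$, the quasihyperbolic diameter of $Q'$ in $R'$ is at most a uniform constant $D$.

Let $z\in Q'$. Move from $z$ a distance $d_{Q'}(z)$ towards a nearest point of $\partial R'$. The point $w$ so reached lies in $Q'$. Since $\log d_{R'}$ is $1$-Lipschitz in the quasihyperbolic metric of $R'$,
\[
d_{R'}(z)-d_{Q'}(z)=d_{R'}(w)\geq e^{-D}d_{R'}(z).
\]
So $\lambda=\max\{1-1/N_{\max},\,1-e^{-D}\}$ works.
\end{proof}

This $\lambda$ is fixed from now on.

\subsection{Boundary Values}
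On a side of $I$, the map $u_k$ acts on each of the consecutive intervals of length $\delta_{k-1}$ by a scaled copy of the side map of $u_{G_k}$. Hence $f_n$ acts on every side of $I$ by one homeomorphism $\beta$ of $[0,1]$, and $\beta(1-x)=1-\beta(x)$. Extend $\beta$ to $\R$ by $\beta(x+1)=\beta(x)+1$.

\begin{lemma}\label{lem:qs}
The map $\beta$ satisfies \eqref{eq:qs} with a uniform constant $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gen} and induction, the rectangle $[0,1]\times[0,\delta_k]$ is a row of $k$-squares. The map $f_k$ embeds it in $I$, taking the bottom edge increasingly onto itself and the vertical edges into the vertical sides of $I$. So $f_k$ preserves orientation there. It is holomorphic inside each square, and thus inside the rectangle by Morera's theorem. Repeated reflection in the bottom and vertical edges extends it to a univalent function $\varphi_k$ on the strip $|\operatorname{Im}z|<\delta_k$. On $\R$ we have $\varphi_k'>0$, and $|(\log\varphi_k')'|\leq4/\delta_k$ by (B). Therefore
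\begin{equation}\label{eq:koebe}
\varphi_k'(y)\asymp\varphi_k'(x)\qquad\text{for }x,y\in\R,\ |x-y|\leq(2N_{\max}+1)\delta_k.
\end{equation}
We have $\beta=\varphi_n$ on $\R$. For $k\leq n$ we also have $\beta=\varphi_k$ on $\delta_k\Z$, since $u_{k+1},\dots,u_n$ fix the vertices of the $k$-squares.

Let $J$ be either of the intervals $[x-t,x]$ and $[x,x+t]$. If $t\geq1$, then $\lfloor t\rfloor\leq|\beta(J)|\leq\lfloor t\rfloor+1$. If $t\leq2\delta_n$, then $|\beta(J)|\asymp t\varphi_n'(x)$ by \eqref{eq:koebe}. Otherwise choose $1\leq k\leq n$ with $2\delta_k<t\leq2\delta_{k-1}\leq 2N_{\max}\delta_k$. Then $J$ contains an interval of length $\delta_k$ with endpoints in $\delta_k\Z$. It is also contained in an interval whose endpoints are in $\delta_k\Z$ and within $(2N_{\max}+1)\delta_k$ of $x$. So $|\beta(J)|\asymp\delta_k\varphi_k'(x)$ by \eqref{eq:koebe}. In each case the estimate is the same for both choices of $J$.
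\end{proof}

\subsection{Proof of Theorem 1A}
Let $Q$ be a $j$-square, $j\leq n$. Up to similarity, the descendants of $Q$ arise from the construction with generators $G_{j+1},G_{j+2},\dots$\,. Apply Lemma \ref{lem:qs} and (C) to that construction. They show that the homeomorphism $u_{j+1}\circ\dots\circ u_n$ of $\partial Q$ (the identity if $j=n$) has a uniformly tame extension $b\colon Q\to Q$. Put $g_Q=f_j\circ b\colon Q\to Q'$. This map is uniformly tame by (B), and it equals $f_n$ on $\partial Q$. \qed

\section{Three Extensions}\label{sec:ext}

A homeomorphism $g\colon T\to\widetilde T$ between regions with chosen normals extends to the homeomorphism
\[
\widehat g\colon\PC(T)\to\PC(\widetilde T),\qquad [z,s]_T\mapsto[g(z),s]_{\widetilde T}.
\]
It maps $\PC_\lambda(T)$ onto $\PC_\lambda(\widetilde T)$.

\begin{lemma}\label{lem:cone}
If $g$ is $L$-tame, then $\widehat g$ is $K(L)$-quasiconformal.
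\end{lemma}

\begin{proof}
Let $t=s\,d_T(z)$ be the height of the point $[z,s]_T$. Since $d_T$ is $1$-Lipschitz and $|s|\leq1$, we have $|\dot t-d_T(z)\dot s|\leq|\dot z|$ almost everywhere along any Lipschitz path in $\inte\PC(T)$. So the length elements
\[
\frac{|dz|+|dt|}{d_T(z)}\qquad\text{and}\qquad\frac{|dz|}{d_T(z)}+|ds|
\]
agree within a factor $2$. The same holds for $\widetilde T$. The map $\widehat g$ distorts the second element by at most the factor $L$. The first is, within a factor $\sqrt2$, a positive continuous multiple of the Euclidean element. The claim follows.
\end{proof}

\begin{lemma}\label{lem:ahl}
Let $\psi$ be a $K$-quasiconformal homeomorphism of a square $Q$ that is the identity on $\partial Q$. Then $\psi$ extends to a $K_1(K,\lambda)$-quasiconformal homeomorphism of $\PC_\lambda(Q)$ that is the identity on the boundary.
\end{lemma}

\begin{proof}
We may assume $Q=I$. The upper half $\PC^+$ of $\PC_\lambda(I)$ is a convex pyramid, so there is a radial bi-Lipschitz map $h\colon\PC^+\to\B$. Extend $\psi$ by the identity to $\partial\PC^+$. The homeomorphism $h\circ\psi\circ h^{-1}$ of $\SB$ is quasiconformal off the rectifiable curve $h(\partial I)$, hence everywhere by (A). Extend it to $\B$ by (D), conjugate back to $\PC^+$, and reflect in $I$. The result is quasiconformal across $I$ by (A).
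\end{proof}

The third lemma changes a map so that it has the form $\widehat g$ on given cones. Its constant does not depend on the number or the sizes of the cones.

\begin{lemma}\label{lem:thick}
Let $E\colon X\to Y$ be a $K$-quasiconformal homeomorphism between compact subsets of $\R^3$. Let $T_1,\dots,T_m$ be pairwise separated regions with $\PC(T_i)\subset X$. Suppose that the sets $\widetilde T_i=E(T_i)$ are pairwise separated regions with $\PC(\widetilde T_i)\subset Y$. Put
\[
g_i=E|T_i,\qquad U=\bigcup_i\inte\PC(T_i),\qquad\widetilde U=\bigcup_i\inte\PC(\widetilde T_i).
\]
Then, for suitable normals, there is a homeomorphism $F\colon X\to Y$ such that
\begin{enumerate}
\item $F=\widehat g_i$ on $\PC_\lambda(T_i)$ for each $i$;
\item $F$ is $K_2(K,\lambda)$-quasiconformal on $\inte X\setminus\bigcup_i\PC_\lambda(T_i)$;
\item $F(x)=E(x)$ whenever $x\notin U$ and $E(x)\notin\widetilde U$.
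\end{enumerate}
\end{lemma}

\begin{proof}
Near each point of $T_i^\circ$, the homeomorphism $E$ takes the two sides of $T_i$ to the two sides of $\widetilde T_i$. As $T_i^\circ$ is connected, we can choose the normals so that positive sides correspond everywhere.

We open each slit $T_i$ to the cone $\PC_\lambda(T_i)$. Define a bijection
\[
\sigma\colon X\setminus\bigcup_iT_i\to X\setminus\bigcup_i\PC_\lambda(T_i)
\]
as the identity outside $U$, and by
\[
\sigma\bigl([z,\pm s]_{T_i}\bigr)=\bigl[z,\pm(\lambda+(1-\lambda)s)\bigr]_{T_i}
\qquad(z\in T_i^\circ,\ 0<s<1).
\]
In terms of the height $t$, this is the map $(z,t)\mapsto(z,\pm\lambda d_{T_i}(z)+(1-\lambda)t)$ on each half of the cone. There it is bi-Lipschitz with a constant depending only on $\lambda$. Both $\sigma$ and $\sigma^{-1}$ move a point $(z,t)$ by a fixed multiple of $d_{T_i}(z)-|t|$, and this function vanishes on $\partial\PC(T_i)$. Hence
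\begin{equation}\label{eq:lim}
\sigma^{\pm1}(x)\to x_0\qquad\text{as }x\to x_0\in X\setminus U.
\end{equation}
So $\sigma$ is a homeomorphism. By (A) it is quasiconformal with a constant depending only on $\lambda$. Define $\widetilde\sigma$ in the same way from $Y$ and the $\widetilde T_i$, and put
\[
F=\widetilde\sigma\circ E\circ\sigma^{-1}\ \text{ on }X\setminus\bigcup_i\PC_\lambda(T_i),
\qquad F=\widehat g_i\ \text{ on }\PC_\lambda(T_i).
\]
By \eqref{eq:sep}, the sets $\PC_\lambda(T_i)$ meet one another only on the curves $\partial T_i$, where $\widehat g_i=E$. Likewise their images meet only on the curves $\partial\widetilde T_i$. So $F$ is a well-defined bijection $X\to Y$, and (1)--(3) hold.

Since $X$ is compact, it remains to show that $F$ is continuous. The only case to check is that $x$ tends to a point $x_0=[z,\pm\lambda]_{T_i}$ from outside $\bigcup_l\PC_\lambda(T_l)$. If $z\in T_i^\circ$, then $\sigma^{-1}(x)$ tends to $z$ from the side $\pm$. So $E(\sigma^{-1}(x))$ tends to $g_i(z)$ from the side $\pm$, and $F(x)\to[g_i(z),\pm\lambda]_{\widetilde T_i}=F(x_0)$. If $z\in\partial T_i$, then $x_0=z\notin U$ and $E(x_0)\notin\widetilde U$ by \eqref{eq:sep}. So \eqref{eq:lim}, applied to $\sigma^{-1}$ and $\widetilde\sigma$, gives $F(x)\to E(x_0)=F(x_0)$.
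\end{proof}

\section{Decomposing a Face}\label{sec:dec}

Fix $n\geq1$ and the maps $g_Q$ of Theorem 1A. Let $Q$ be a square of generation less than $n$. Replace $Q$ by its children, then each rim child by its children, and so on, but never replace an inner child or an $n$-square. The squares left at the end are the \emph{successors} of $Q$. We denote their union by $W$.

\begin{lemma}\label{lem:dec}
The successors of $Q$ have the following properties.
\begin{enumerate}
\item They are pairwise separated. So are their tiles, whose union is $Q'$.
\item Each successor $S$ of generation less than $n$ satisfies $\PC(S)\subset\PC_\lambda(Q)$ and $\PC(S')\subset\PC_\lambda(Q')$.
\item There is a uniformly bi-Lipschitz homeomorphism $H$ of $\R^3$ that maps $W$ onto $Q$ and is the identity outside $\inte\PC_\lambda(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
No successor descends from another, and each replacement subdivides a tile. This gives (1).

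Rim children lie in their parent, by Lemma \ref{lem:gen}. So every replaced square $R$ satisfies $R\subset Q$, as well as $R'\subset Q'$. A successor of generation less than $n$ is an inner child of such an $R$. Thus (2) follows from Lemma \ref{lem:room} and \eqref{eq:mono}.

For each replaced square $R$, let $R^*$, $V_R$ and $H_R$ be the copies of $I^*$, $V$ and $H_G$ belonging to $G(R)$. The replaced squares descending from $R$ lie in the rim children of $R$, and these miss the interior of $R^*$. Hence the sets $R^*\subset Q$ have disjoint interiors. So do the sets $V_R$, since $V_R$ projects orthogonally onto $R^*$. Moreover $V_R\subset\PC_\lambda(R)\subset\PC_\lambda(Q)$. Replacing $R$ by $G(R)$ changes the surface only in $\inte V_R$, where it amounts to applying $H_R^{-1}$. So let $H=H_R$ on each $V_R$, and $H=\id$ elsewhere. Then $H(W)=Q$. The map $H$ is a PL homeomorphism of $\R^3$ whose affine pieces are uniformly bi-Lipschitz, so it is uniformly bi-Lipschitz.
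\end{proof}

\begin{lemma}\label{lem:step}
For any normals of $Q$ and $Q'$, there is a uniformly quasiconformal homeomorphism $E\colon\PC_\lambda(Q)\to\PC_\lambda(Q')$ that equals $\widehat g_Q$ on the boundary and equals $g_S$ on each successor $S$ of $Q$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\TC_n$ be the union of the curves $\partial S$; it contains $\partial Q$. By Lemma \ref{lem:dec}(1) and \eqref{eq:sep}, $W$ is the disjoint union of $\Gamma$ and the sets $S^\circ$, and $Q'$ is the disjoint union of $f_n(\Gamma)$ and the sets $(S')^\circ$. Each $g_S$ equals the injective map $f_n$ on $\partial S$. So the maps $g_S$ fit together to a homeomorphism $\phi\colon W\to Q'$.

Take $H$ from Lemma \ref{lem:dec}(3), and consider the homeomorphism
\[
\psi=g_Q^{-1}\circ\phi\circ H^{-1}\colon Q\to Q.
\]
It is the identity on $\partial Q$, where $H=\id$ and $\phi=f_n=g_Q$. On each $H(S^\circ)$ it is a composition of three uniformly quasiconformal maps between planar domains. The remaining set $H(\Gamma)$ has finite length. So $\psi$ is uniformly quasiconformal by (A). Let $\Psi$ be its extension from Lemma \ref{lem:ahl}. Then
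\[
E=\widehat g_Q\circ\Psi\circ H
\]
equals $\widehat g_Q$ on $\partial\PC_\lambda(Q)$ and $\phi$ on $W$. It is uniformly quasiconformal by Lemma \ref{lem:cone}.
\end{proof}

\section{Proof of the main Theorem}\label{sec:main}

\subsection{Proof of Theorem 1B}
We may assume $n\geq1$. Let $K$ be the uniform constant of Lemma \ref{lem:step}, and let $K_2=K_2(K,\lambda)$ be as in Lemma \ref{lem:thick}. For a square $Q$ of generation less than $n$, let $\TC_n(Q)$ be the union of the $n$-squares descending from $Q$. It lies in $\PC_\lambda(Q)$ by Lemma \ref{lem:dec}.

\smallskip\noindent
\emph{Claim.} For any normals of $Q$ and $Q'$, there is a $K_2$-quasiconformal homeomorphism $F_Q\colon\PC_\lambda(Q)\to\PC_\lambda(Q')$ that equals $\widehat g_Q$ on the boundary and maps $\TC_n(Q)$ onto $Q'$.

\smallskip
We use downward induction on the generation of $Q$. Let $S_1,\dots,S_m$ be the successors of $Q$ of generation less than $n$. If $Q$ has generation $n-1$, then $m=0$, so no induction hypothesis is needed. By Lemma \ref{lem:dec}(1) and (2), we may apply Lemma \ref{lem:thick} to the map $E$ of Lemma \ref{lem:step} and the squares $S_i$. This gives a homeomorphism $F\colon\PC_\lambda(Q)\to\PC_\lambda(Q')$.

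The interiors of the cones $\PC(S_i)$ miss $\partial\PC_\lambda(Q)$ and the successors of generation $n$. The interiors of the cones $\PC(S_i')$ miss $\partial\PC_\lambda(Q')$ and the tiles of those successors. So by Lemma \ref{lem:thick}(3), $F$ equals $\widehat g_Q$ on $\partial\PC_\lambda(Q)$ and maps each successor of generation $n$ onto its tile.

On $\PC_\lambda(S_i)$ we have $F=\widehat g_{S_i}$ for suitable normals. Replace $F$ there by the map $F_{S_i}$ that the induction hypothesis provides for these normals. It has the same image and the same boundary values, so the result is a homeomorphism $F_Q$. This map is $K_2$-quasiconformal outside the sets $\PC_\lambda(S_i)$ by Lemma \ref{lem:thick}(2), and inside them by the induction hypothesis. Their boundaries have finite area, so $F_Q$ is $K_2$-quasiconformal by (A). Finally, $\TC_n(Q)$ is the union of the sets $\TC_n(S_i)$ and the successors of generation $n$. Its image is therefore the union of the tiles of all successors, which is $Q'$. This proves the claim.

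Take $Q=I$, so that $Q'=I$. The homeomorphism $\widehat g_I^{\,-1}\circ F_I$ of $\PC_\lambda(I)$ is uniformly quasiconformal, is the identity on the boundary, and maps $\TC_n$ onto $I$. Extend it to $\R^3$ by the identity and apply (A). \qed

\subsection{Proof of Theorem \ref{thm:1}}
The six faces of the unit cube are pairwise separated. Apply Theorem 1B in each of their cones, and use the identity elsewhere. By (A) this gives uniformly quasiconformal homeomorphisms $\Phi_n$ of $\R^3$, equal to the identity outside a fixed ball, with $\Phi_n(\SC_n)=\partial[0,1]^3$. By (A) again, a subsequence converges uniformly to a quasiconformal homeomorphism $\Phi$. Since $\SC_n\to\SC$ in the Hausdorff metric, $\Phi(\SC)=\partial[0,1]^3$. A homeomorphism of $\R^3$ takes bounded complementary components to bounded complementary components, so $\Phi(\BC)=[0,1]^3$. Composing $\Phi$ with a radial bi-Lipschitz map of $\R^3$ that takes the cube to $\B$ gives $f$. \qed

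\medskip
Meyer's two intermediate results \cite[Theorems 1A and 1B]{Me10} now follow.

\begin{cor}
There is a quasisymmetric homeomorphism $\SC\to\SB$, and every such homeomorphism extends to a quasiconformal map of $\R^3$.
\end{cor}

\begin{proof}
Quasiconformal maps of $\R^3$ are quasisymmetric \cite[Chapter 11]{He01}, so $f|\SC$ is. If $h\colon\SC\to\SB$ is any quasisymmetric homeomorphism, then $h\circ f^{-1}$ is quasiconformal on $\SB$. Extend it to $\B$ by (D). After composing with a bi-Lipschitz map of $\B$ that is the identity on $\SB$, we may assume that the extension fixes $0$. Extend it to $\R^3$ by reflection in $\SB$, and precompose with $f$.
\end{proof}

\section{Open Problems}

The six faces were flattened independently, so Theorem \ref{thm:1} remains true if each face has its own sequence of generators. Within a face we rely on the symmetry condition (iii), which Meyer \cite{Me10} asks to remove. We do not resolve this. Symmetry is used only in Section \ref{sec:unif}, so the question becomes a planar one: for which non-symmetric generators is there a system of successively subdivided tiles satisfying Theorem 1A and Lemma \ref{lem:room}?

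\end{document}
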